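\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\def\cl{\mathcal{L}}
\def\ce{\mathcal{E}}
\def\ck{\mathcal{K}}
\def\ct{\mathcal{T}}
\def\cd{\mathcal{D}}
\def\cq{\mathcal{Q}}
\def\cm{\mathcal{M}}
\def\px{\partial_x}

\title[Large time behaviour for a radiating gas]{Large time behaviour for the equations of a radiating gas: entropy solutions of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional Euler equations of a radiating gas and, more generally, hyperbolic systems with a degenerate nonlocal diffusion. We consider any entropy solution that takes values in a compact set of states and starts from an integrable perturbation of a constant. We prove that it is the sum of a smooth function and an exponentially decaying remainder, and that it behaves for large times like a superposition of diffusion waves. No smallness, regularity or bound on the total variation is assumed.
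\end{abstract}

\maketitle

\section{Introduction}

The plane motion of an ideal gas that exchanges heat by radiation is described by the system
\begin{equation}\label{gas}
\left\{
\begin{array}{l}
\rho_t+(\rho u)_x=0,\\[3pt]
(\rho u)_t+(\rho u^2+p)_x=0,\\[3pt]
(\rho E)_t+(\rho uE+pu)_x=b\,(J\ast\theta^4-\theta^4),
\end{array}
\right.
\qquad x\in\rr,\ t>0,
\end{equation}
where $p=R\rho\theta$, $E=c_v\theta+u^2/2$ and $R,c_v,b$ are positive constants. The kernel $J\in L^1(1+|x|^2)$ is nonnegative, even and has mass one. For a grey gas it is an exponential integral \cite{VK}, and the usual approximation $J=\frac12e^{-|x|}$ turns \eqref{gas} into a hyperbolic-elliptic system. The radiation term is of order zero and enters only one equation. It does not smooth out discontinuities, so one has to work with entropy solutions.

Hamer \cite{Ham} reduced \eqref{gas} formally to the scalar equation
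\begin{equation}\label{hamer}
u_t+a(u^2)_x=J\ast u-u.
\end{equation}
For the exponential kernel, Lauren\c cot \cite{Lau} showed that entropy solutions of \eqref{hamer} of any size approach a source solution of the viscous Burgers equation. Ignat and Pazoto \cite{IP} treated general kernels and all power fluxes of degree at least two, and degrees between one and two were considered in \cite{CIP}. See \cite{CS} for recent results in several dimensions. For the gas itself, convergence to diffusion waves is known for small smooth solutions \cite{KNN,IK}. The recent stability theorem for Riemann patterns in \cite{CE} also concerns small perturbations.

Our purpose is to describe the large time behaviour of system \eqref{gas} in the generality reached in \cite{IP} for the scalar model, that is, for bounded entropy solutions of arbitrary size. Fix a state at rest $(\bar\rho,0,\bar\theta)$ with $\bar\rho,\bar\theta>0$. In the variable $U=(\rho-\bar\rho,\ \rho u,\ \rho E-c_v\bar\rho\bar\theta)$ the Cauchy problem takes the form
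\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
U_t+f(U)_x=J\ast g(U)-g(U),& x\in\rr,\ t>0,\\[6pt]
U(0)=\varphi,
\end{array}
\right.
\end{equation}
with $f(0)=g(0)=0$. Let $\lambda_i$ be the eigenvalues of $Df(0)$, with left and right eigenvectors normalized by $l_i\cdot r_j=\delta_{ij}$. We set
\[
A=\frac12\int_\rr x^2J\,dx,\quad \mu_i=l_i\cdot Dg(0)r_i,\quad a_i=\frac12\, l_i\cdot D^2f(0)(r_i,r_i),\quad M_i=l_i\cdot\int_\rr\varphi\,dx,
\]
and $U_M=\sum_iw_ir_i$, where the diffusion wave $w_i$ is the self-similar solution of
\begin{equation}\label{wave}
w_t+\lambda_iw_x+a_i(w^2)_x=A\mu_i\,w_{xx},\qquad w(0)=M_i\delta_0 .
\end{equation}
For \eqref{gas}, $w_1$ and $w_3$ are Burgers waves travelling at the speed of sound and $w_2$ is a Gaussian at rest.

We prove the following theorem.

\begin{theorem}\label{asimp}
Let $\varphi\in L^1(\rr)\cap L^\infty(\rr)$ and let $U$ be an entropy solution of \eqref{gas} for which $\rho$, $1/\rho$, $u$, $\theta$, $1/\theta$ are bounded. More generally, let $U$ be an entropy solution, in the sense of Definition \ref{def}, of any system \eqref{sys} that satisfies hypotheses {\rm(H1)--(H3)} of Section \ref{prelim}.

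{\rm(i)} There exist $t_*,c>0$ and a function $V\in\bigcap_kC^1([t_*,\infty),H^k(\rr))$ such that, for all $t\geq t_*$ and $k\geq0$,
\begin{equation}\label{smooth}
\|U(t)-V(t)\|_{L^2(\rr)}\leq Ce^{-ct},\qquad \|\px^kV(t)\|_{L^2(\rr)}\leq C_k\,t^{-\frac14-\frac k2}.
\end{equation}
The entropy defect measure $\sigma$ of $U$ satisfies $\sigma((t,\infty)\times\rr)\leq Ce^{-ct}$.

{\rm(ii)} For every $2\leq q<\infty$,
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{\frac12(1-\frac1q)}\|U(t)-U_M(t)\|_{L^q(\rr)}=0 .
\end{equation}
If $x\varphi\in L^2(\rr)$, then \eqref{limit} holds for every $1\leq q<\infty$.
\end{theorem}

The solution may contain strong shocks, it need not have bounded variation, and it need not be unique. Part (i) says that all its singularities fade exponentially, at a rate that depends only on the system and on a compact set containing the values of $U$. It is a nonlinear counterpart of the decomposition $u(t)=e^{-t}\varphi+(\text{smooth part})$ found in \cite{CCR} for $u_t=J\ast u-u$ with a smooth kernel. That example also shows that the remainder cannot be removed. By part (ii), the rate $t^{-\frac12(1-\frac1q)}$ is exact whenever $\int\varphi\neq0$.

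Among earlier large data results for systems, the closest ones concern the Euler equations with friction, where the limit is governed by one parabolic equation \cite{HMP}, and viscous heat-conducting gases, where derivative estimates are available \cite{LL}. The scalar proofs in \cite{Lau,IP} rely on the fact that the $L^1$-norm does not increase. For \eqref{sys} we have neither this fact nor derivative estimates, and the entropy inequality controls only the differences of the temperature.

Our proof has three ingredients. The first is a nonlinear version of the compensating function of Shizuta and Kawashima \cite{SK}, built from the determinants used in compensated compactness \cite{Tar}. It makes all the components dissipate, at any amplitude (Lemma \ref{coercive}).

The second is Proposition \ref{main}. After averaging at the scale $t^{1/4}$, each characteristic component solves an equation of the form \eqref{hamer} up to an integrable error. The scalar $L^1$-estimate then becomes available, and Hamer's reduction is justified for large times. Here we borrow the commutator estimate of \cite{CET}, the interaction potential for transversal waves of \cite{BB} and the Fourier splitting of \cite{Sch}. The decoupling into diffusion waves goes back to Liu \cite{Liu}, and the use of the Hopf--Cole transformation for a perturbed Burgers equation with large data to \cite{ABS}.

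The third is the construction of $V$ as the solution of a system driven by the low frequencies of $U$. This device comes from data assimilation \cite{AOT}. We compare $U$ with $V$ by the relative entropy method of Dafermos and DiPerna (see \cite[Ch.~5]{Daf}).

Theorem \ref{asimp} does not assert existence. To our knowledge, the existence of bounded entropy solutions of \eqref{gas} for arbitrary data is open. In Remark \ref{examples} we give a system covered by the theorem for which they exist for all data. The restriction to one dimension is essential for the gas: in the plane, a compactly supported isothermal vortex is a steady solution.

Section \ref{prelim} contains the hypotheses, their verification for \eqref{gas} and some tools. Theorem \ref{asimp} is proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

We write $\|\cdot\|_q$ for the norm of $L^q(\rr)$, $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\rr)$, and $\cl Z=J\ast Z-Z$. In double integrals, $[Z]=Z(x)-Z(y)$. Unless we say otherwise, the positive constants $c,C$ may depend on the system and on the solution, but not on time.

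Let $\Omega\subset\rr^n$ be an open convex set containing the origin, and let $f,g\in C^\infty(\Omega,\rr^n)$ vanish at the origin. We assume the following.

\begin{itemize}
\item[(H1)] $Df(0)$ has $n$ distinct real eigenvalues.
\item[(H2)] There are smooth functions $\eta,Q$ with $DQ=D\eta\,Df$ and $D^2\eta>0$, such that $\eta$, $\nabla\eta$, $Q$ vanish at the origin and, on each compact subset of $\Omega$,
\[
(\nabla\eta(U)-\nabla\eta(V))\cdot(g(U)-g(V))\geq c\,|g(U)-g(V)|^2 .
\]
\item[(H3)] There is a skew-symmetric matrix $K$ such that, on each compact subset of $\Omega$,
\[
KU\cdot f(U)\geq c\,|U|^2-C|g(U)|^2 .
\]
\end{itemize}

These hypotheses imply $\mu_i>0$. Indeed, $D^2\eta\,Df$ is symmetric, so that $l_i=\Sigma r_i/(\Sigma r_i\cdot r_i)$ with $\Sigma=D^2\eta(0)$. Linearizing (H2) gives $\mu_i\geq c|Dg(0)r_i|^2$. Linearizing (H3) in the direction $r_i$, and using $Kr_i\cdot r_i=0$, gives $Dg(0)r_i\neq0$.

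\begin{definition}\label{def}
An entropy solution of \eqref{sys} is a distributional solution of the Cauchy problem that takes values in a compact subset of $\Omega$ and satisfies
\begin{equation}\label{entropy}
\int_0^\infty\!\!\int_\rr\big(\eta(U)\psi_t+Q(U)\psi_x+\psi\,\nabla\eta(U)\cdot\cl g(U)\big)\,dxdt+\int_\rr\eta(\varphi)\psi(0,x)\,dx\geq0
\end{equation}
for all nonnegative Lipschitz functions $\psi$ with compact support. Its entropy defect measure is $\sigma=\nabla\eta(U)\cdot\cl g(U)-\eta(U)_t-Q(U)_x\geq0$ on $(0,\infty)\times\rr$.
\end{definition}

Given a solution, we fix a compact convex set $\ck_0\subset\Omega$ containing its values and the origin, and a compact convex neighbourhood $\ck\subset\Omega$ of $\ck_0$.

\begin{lemma}\label{verify}
System \eqref{gas} satisfies {\rm(H1)--(H3)} on $\Omega=\{\rho>0,\ \theta>0\}$, and \eqref{entropy} is the physical entropy inequality.
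\end{lemma}

\begin{proof}
The eigenvalues are $0$ and $\pm((1+R/c_v)R\bar\theta)^{1/2}$. Let $S=c_v\log\theta-R\log\rho$. It is classical that $\Omega$ is convex and that $-\rho S$ is an entropy with positive Hessian in the conserved variables. We obtain $\eta$ by subtracting from it its affine part at the origin. Since $\partial(\rho S)/\partial(\rho E)=1/\theta$ and $g=(0,0,b(\theta^4-\bar\theta^4))$, the left-hand side in (H2) equals $b(1/\theta'-1/\theta)(\theta^4-\theta'^4)$ for two states of temperatures $\theta,\theta'$. This proves (H2).

For $X\in\rr^3$ put $\tilde X_3=X_3-c_v\bar\theta X_1$. With $\bar p=R\bar\rho\bar\theta$ we define $K$ by
\[
KX\cdot Y=X_2\tilde Y_3-\tilde X_3Y_2+\frac{\bar p}{2\bar\rho}\,(X_1Y_2-X_2Y_1).
\]
We have $\tilde U_3=\rho\,(c_v(\theta-\bar\theta)+u^2/2)$, $f_1=\rho u$, $f_2=\rho u^2+p-\bar p$ and $\tilde f_3=u\tilde U_3+pu$. Therefore
\[
KU\cdot f(U)=\frac12\rho p\,u^2+\frac{\bar p}{2\bar\rho}(\rho-\bar\rho)(p-\bar p)-c_v\rho\,(\theta-\bar\theta)(p-\bar p).
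\]
As $p-\bar p=R\bar\theta(\rho-\bar\rho)+R\rho(\theta-\bar\theta)$, on compact sets this is at least $c(u^2+(\rho-\bar\rho)^2)-C(\theta-\bar\theta)^2$, and (H3) follows.
\end{proof}

\begin{remark}\label{examples}
(a) On a small ball, and under (H1), hypothesis (H3) is equivalent to the Shizuta--Kawashima condition $Dg(0)r_i\neq0$ for all $i$. Indeed, for $U=\sum U_ir_i$ the quadratic form $KU\cdot Df(0)U$ can be any form with zero diagonal, for instance $\sum|Dg(0)r_i|^2U_i^2-|Dg(0)U|^2$.

(b) If $g(U)=U$, then (H2) and (H3) hold for any entropy with positive Hessian, with $K=0$. This covers \eqref{hamer} with data of any sign, and also the system
\[
v_t-u_x=J\ast v-v,\qquad u_t-s(v)_x=J\ast u-u,
\]
where $s(0)=0$, $s'>0$ and $(v-v_*)s''(v)>0$ for $v\neq v_*$. Here entropy solutions exist for all $\varphi\in L^1(\rr)\cap L^\infty(\rr)$, by vanishing viscosity. The compact convex sets $\{|u|+|\int_{v_*}^v\sqrt{s'}\,|\leq L\}$ are invariant for $U_t+f(U)_x=\epsilon U_{xx}$ \cite{CCS} and for $U_t=\cl U$, hence for the equation containing both terms. The source $\cl U$ is then bounded, so the entropy productions remain compact in $H^{-1}_{loc}$, and DiPerna's theorem \cite{DiP} gives a subsequence that converges almost everywhere.
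\end{remark}

\begin{lemma}\label{weight}
If $\varphi\in L^2(\rr)$, then $U\in L^\infty((0,\infty),L^2(\rr))$. If also $x\varphi\in L^2(\rr)$, then
\[
\|xU(t)\|_2\leq C\|x\varphi\|_2+C\int_0^t\|U(s)\|_2\,ds .
\]
\end{lemma}

\begin{proof}
Let $\psi=\psi(x)\geq0$ be Lipschitz with compact support. Since $J$ is even,
\[
\int\psi^2\,\nabla\eta(U)\cdot\cl g(U)\,dx=-\frac12\iint J(x-y)\,[\psi^2\nabla\eta(U)]\cdot[g(U)]\,dxdy .
\]
We use $[\psi^2Z]=\psi(x)\psi(y)[Z]+[\psi]\big((\psi Z)(x)+(\psi Z)(y)\big)$. By (H2), the first term gives a nonpositive contribution. Since $\eta(U)\simeq|U|^2$ and $|Q(U)|\leq C|U|^2$, inequality \eqref{entropy} yields, with $J_1=|x|J$,
\[
\|\psi U(t)\|_2^2\leq C\|\psi\varphi\|_2^2+C\|\psi'\|_\infty\int_0^t\!\!\int\psi|U|\,(|U|+J_1\ast|U|)\,dxds .
\]
For $\psi=(1-|x|/L)_+$ the last term is at most $CL^{-1/2}\int_0^t\|\psi U\|_2$, because $U$ is bounded. Hence $\|\psi U(t)\|_2\leq C\|\varphi\|_2+CtL^{-1/2}$. For $\psi=\min\{|x|,(L-|x|)_+\}$ it is at most $C\int_0^t\|\psi U\|_2\|U\|_2$. In both cases we conclude by letting $L\to\infty$.
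\end{proof}

It follows that $U_t\in L^\infty((0,\infty),H^{-1}(\rr))$. We choose the representative of $U$ that is weakly continuous in $L^2(\rr)$. Upper bounds for its norms, proved for almost every $t$, then hold for every $t$.

The role of the Dirichlet integral is played by
\[
\ce(Z)=\frac1{2\pi}\int_\rr\min\{1,\xi^2\}\,|\hat Z(\xi)|^2d\xi .
\]
If $j$ is an even probability density with finite second moment, then $1-\hat j(\xi)\simeq\min\{1,\xi^2\}$. Thus
\begin{equation}\label{form}
\langle Z,Z-j\ast Z\rangle=\frac12\iint j(x-y)|[Z]|^2\,dxdy\simeq\ce(Z).
\end{equation}
In particular $\ce(\Phi(Z))\leq C\ce(Z)$ if $\Phi$ is Lipschitz and $\Phi(0)=0$. Plancherel's identity also gives
\begin{equation}\label{shift}
\|Z(\cdot+y)-Z\|_2\leq(2+|y|)\,\ce(Z)^{1/2},\qquad \|Z_x\|_2^2\leq\ce(Z)+\ce(Z_x).
\end{equation}
The function $G(x)=\int_{|x|}^\infty(y-|x|)J(y)\,dy$ is nonnegative and satisfies
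\begin{equation}\label{G}
\cl Z=G\ast Z_{xx},\qquad \int_\rr G=A,\qquad (1+|x|)G'\in L^1(\rr).
\end{equation}

We fix an even Schwartz function $\phi\geq0$ of mass one such that $\hat\phi\geq0$ is supported in $[-1,1]$, and we put $\phi_N(x)=N\phi(Nx)$. We also fix $\chi\in C_c^\infty(\rr)$ equal to one on $[-2,2]$. The spectrum of a function is the support of its Fourier transform. If $Z$ has spectrum in $[-4N,4N]$, Bernstein's inequalities state that $\|Z_x\|_q\leq CN\|Z\|_q$ and $\|Z\|_\infty\leq CN\|Z\|_1$. We shall also use Carlson's inequality $\|Z\|_1^2\leq C\|Z\|_2\|xZ\|_2$.

\begin{lemma}\label{low}
If $0<N\leq1$ and $Z\in L^1(\rr)$ has spectrum in $[-2N,2N]$, then
\[
\|\px e^{t\cl}Z\|_1\leq C\omega_N(t)\|Z\|_1,\qquad \omega_N(t)=\min\{N,t^{-1/2}\}.
\]
\end{lemma}

\begin{proof}
The bound by $CN$ holds because $e^{t\cl}$ is a contraction in $L^1(\rr)$. Since $|\hat J'(\xi)|\leq C|\xi|$, the symbol $m(\xi)=\xi\chi(\xi)e^{-t(1-\hat J(\xi))}$ satisfies $|m|\leq C|\xi|e^{-ct\xi^2}$ and $|m'|\leq Ce^{-ct\xi^2}$. By Carlson's inequality, $\|\check m\|_1^2\leq C\|m\|_2\|m'\|_2\leq C/t$.
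\end{proof}

We recall Moser's inequalities (see \cite[Ch.~2]{Maj}). If $\Phi$ is smooth, $\Phi(0)=0$ and $\|V\|_\infty$ is small, then for $k\geq0$
\begin{equation}\label{moser}
\begin{aligned}
\|\px^k(\Phi(V)-D\Phi(0)V)\|_2&\leq C_k\|V\|_\infty\|\px^kV\|_2,\\
\|\px^{k+1}\Phi(V)-D\Phi(V)\px^{k+1}V\|_2&\leq C_k\|V_x\|_\infty\|\px^kV\|_2 .
\end{aligned}
\end{equation}
For such $\Phi$, for $U$ in a compact subset of $\Omega$ and for small $|V|$, we also have
\begin{equation}\label{taylor}
|\Phi(U)-\Phi(V)-\Phi(U-V)|\leq C|V|\,|U-V|,
\end{equation}
as one sees by integrating $D\Phi$ along the segments $[V,U]$ and $[0,U-V]$.

Finally, let $\nu_i=A\mu_i$, $\gamma_i=a_i/\nu_i$, and let $\Gamma_i$ be the fundamental solution of $\partial_t-\nu_i\px^2$. The solution of \eqref{wave} is given by the Hopf--Cole formula
\begin{equation}\label{hopf}
w_i(t,x+\lambda_it)=\frac{m_i\Gamma_i(t,x)}{1-\gamma_im_i\int_{-\infty}^x\Gamma_i(t,y)\,dy},\qquad m_i=\int_0^{M_i}e^{-\gamma_is}ds .
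\end{equation}
The denominator lies between $1$ and $e^{-\gamma_iM_i}$, and the self-similar profile is a Schwartz function.

\section{Proof of the main result}\label{proofs}

By Lemma \ref{verify} it is enough to treat a general system satisfying (H1)--(H3). These hypotheses are invariant under linear changes of the unknown, so we assume that $(r_i)$ is the canonical basis. The $L^1$-norm of a vector function is the sum of the norms of its components.

We begin with the dissipation of the system. For $N_*,\beta>0$ we set
\[
PZ=\phi_{N_*}\ast Z,\qquad \ct=\beta K\px^{-1}(1-P).
\]
The operator $\ct$ is self-adjoint and its symbol is bounded by $C\beta\min\{|\xi|,|\xi|^{-1}\}$. Suppose that $W_t+\px Z_2=\cl Z_3+Z_4$, where all four functions are bounded in $L^2(\rr)$, locally in time. A regularization in $x$ shows that
\begin{equation}\label{comp}
\frac{d}{dt}\,\frac12\langle W,\ct W\rangle=\langle Z_2,\px\ct W\rangle+\langle\cl Z_3+Z_4,\ct W\rangle .
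\end{equation}
We shall subtract this quantity from the entropy, which leads us to define
\[
\cd(W;Z_1,Z_2,Z_3)=-\langle Z_1,\cl Z_3\rangle+\langle Z_2,\px\ct W\rangle+\langle\cl Z_3,\ct W\rangle .
\]
The next lemma is proved at the end of the section.

\begin{lemma}\label{coercive}
Let $R_0>0$. There are $N_*,\beta,c,C>0$, depending only on the system, $\ck$ and $R_0$, such that $D^2\eta\geq2\|\ct\|_{L^2\to L^2}$ on $\ck$ and
\[
\cd(W;Z_1,Z_2,Z_3)\geq c\,\ce(W)-Cr^2
\]
whenever $(Z_1,Z_2,Z_3)$ is at $L^2$-distance at most $r$ from one of the following triples:
\begin{itemize}
\item[(a)] $(\nabla\eta(W),f(W),g(W))$, where $W$ takes values in $\ck$ and $\|W\|_2\leq R_0$;
\item[(b)] $(\Sigma W,Df(0)W,Dg(0)W)$, where $W\in L^2(\rr)$.
\end{itemize}
\end{lemma}

Our first goal is the decay of the solution.

\begin{theorem}\label{decay}
Under the assumptions of Theorem \ref{asimp},
\[
\|U(t)\|_2^2+\int_t^\infty\ce(U(s))\,ds\leq C(1+t)^{-1/2},\qquad t\geq0 .
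\]
\end{theorem}

\begin{proof}
We apply Lemma \ref{coercive}(a) with $R_0\geq\sup_t\|U(t)\|_2$. By \eqref{entropy} and \eqref{comp}, in the sense of distributions,
\[
\frac d{dt}\Big(\int\eta(U)\,dx-\frac12\langle U,\ct U\rangle\Big)\leq-\cd(U;\nabla\eta(U),f(U),g(U))\leq-c\,\ce(U).
\]
The quantity in parentheses is comparable to $\|U\|_2^2$. We define
\[
h(t)=\sup_{s\geq t}\|U(s)\|_2,\qquad \eps(t)=\Big(\int_t^\infty\ce(U)\,ds\Big)^{1/2},\qquad X(t)=\|U(t)\|_2\,\ce(U(t))^{1/2},
\]
and obtain
\begin{equation}\label{basic}
\eps(t)\leq Ch(t)\leq C\quad\text{for all }t,\qquad h(t)\leq C\|U(s)\|_2\quad\text{for a.e. }s<t .
\end{equation}
In particular $\eps(t)\to0$. This is the only smallness that we shall use.

Let $0<N\leq1$. By an $N$-mollifier we mean an even Schwartz function $\kappa\geq0$ of mass one, with spectrum in $[-N,N]$, such that $\int x^2\kappa\leq3N^{-2}\int x^2\phi$. The central estimate is contained in the following proposition, whose proof is postponed.

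\begin{proposition}\label{main}
Let $\kappa$ be an $N$-mollifier and $v=\kappa\ast U$. Then $v\in C([0,\infty),L^1(\rr))$ and $\int v\,dx=\int\varphi\,dx$. For $s\geq0$ put
\[
I=[s,s+N^{-4}],\qquad \alpha=N\|v(s)\|_1,\qquad \Delta=\alpha^2+\eps(s)h(s)+N\alpha+Nh(s)^2 .
\]
There are $\delta,C>0$, independent of $N$, $\kappa$ and $s$, with the following property. If $\alpha,\eps(s),N\leq\delta$, then
\begin{equation}\label{step}
N\sup_I\|v\|_1\leq\alpha+C\Delta,\qquad h(s+N^{-4})\leq\tfrac14h(s)+C(\alpha+\Delta).
\end{equation}
Moreover, there is $z\in W^{1,1}(I,L^1(\rr))$, with spectrum in $[-2N,2N]$ and $\|z\|_2\|z_x\|_2\leq CX$, such that
\begin{gather}
\partial_tz_i+\px(\lambda_iz_i+a_iz_i^2)=\mu_i(J\ast z_i-z_i)+F_i,\qquad i=1,\dots,n,\label{scalar}\\
\sup_I\|z-v\|_1+\int_I\|F\|_1\,dt\leq C\Delta/N.\label{error}
\end{gather}
\end{proposition}

Let $\delta_1<\min\{\delta,1\}$ be small. We first choose $t_0$ with $\eps(t_0)\leq\delta_1^2$. Since $\phi$ is a $1$-mollifier, $\phi\ast U(t_0)$ is integrable, and we can then choose $N_0\leq\delta_1^2$ with $N_0\|\phi\ast U(t_0)\|_1\leq\delta_1$. We define
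\[
N_k=2^{-k}N_0,\quad t_{k+1}=t_k+N_k^{-4},\quad I_k=[t_k,t_{k+1}),\quad \kappa_k=\phi\ast\phi_{N_0}\ast\dots\ast\phi_{N_k}.
\]
Then $\kappa_k$ is an $N_k$-mollifier. Let $\alpha_k,\Delta_k$ be the corresponding quantities at $s=t_k$, and let $h_k=h(t_k)$. Note that $\alpha_0\leq\delta_1$. Convolution with $\phi_{N_{k+1}}$ does not increase the $L^1$-norm. So, if $\alpha_k\leq\delta_1$, \eqref{step} gives
\begin{equation}\label{rec}
\alpha_{k+1}\leq\tfrac12\alpha_k+C_1\Delta_k,\qquad h_{k+1}\leq\tfrac14h_k+C_1(\alpha_k+\Delta_k).
\end{equation}
In that case $\Delta_k\leq C\delta_1^2$ and $\Delta_k\leq C\delta_1(\alpha_k+h_k)$, with $C$ and $C_1$ independent of $\delta_1$. If $\delta_1$ is small, the first bound shows by induction that $\alpha_k\leq\delta_1$ for all $k$. The second shows that $y_k=\alpha_k+h_k/(12C_1)$ satisfies $y_{k+1}\leq\frac23y_k$.

Since $\eps(t_k)\leq Ch_k$, we deduce that $\Delta_k\leq C(4/9)^k$, so that $\sum2^k\Delta_k<\infty$. Going back to \eqref{rec}, we find first $\alpha_k\leq CN_k$ and then $h_k\leq CN_k$. As $1+t\simeq N_k^{-4}$ on $I_k$, the theorem follows from \eqref{basic}.
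\end{proof}

From now on $v$, $z$ and $F$ denote the functions on $[t_0,\infty)$ given on each $I_k$ by Proposition \ref{main} with $\kappa=\kappa_k$. We have just seen that $\Delta_k\leq CN_k^2$. Hence $v$ and $z$ are bounded in $L^1(\rr)$ and
\begin{equation}\label{summary}
\sup_{I_k}\|z-v\|_1+\int_{I_k}\|F\|_1\leq CN_k,\qquad \int_{I_k}X^2\leq CN_k^4,\qquad\int_{I_k}X\leq C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{asimp}]
Let $P$ and $\ct$ now be the operators given by Lemma \ref{coercive} for $R_0=1$. The operator $P$ is nonnegative and commutes with $\Sigma-\ct\geq c$. Together with \eqref{form} this gives
\begin{equation}\label{damp}
\langle(\Sigma-\ct)Z,PZ\rangle\geq c\langle Z,PZ\rangle\geq0,\qquad \ce(Z)+\langle Z,PZ\rangle\geq c\|Z\|_2^2 .
\end{equation}

\medskip
\textbf{Step 1. Construction of the smooth part.}
For large $t_*$ we solve
\begin{equation}\label{nudge}
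V_t+f(V)_x=\cl g(V)+P(U-V),\qquad V(t_*)=0,
\end{equation}
and we put $W=U-V$. The matrix $D^2\eta(V)$ symmetrizes this system. Its right-hand side is continuous in $t$ and locally Lipschitz in $V$ with values in $H^k(\rr)$, for each $k\geq2$. The classical theory \cite{Kato}, \cite[Ch.~2]{Maj} provides a local solution in all the spaces $H^k(\rr)$, which can be continued as long as $\|V\|_{H^2}$ stays small.

Let $Z=\px^kV$ and $\cq_k=\frac12\langle Z,(D^2\eta(V)-\ct)Z\rangle\simeq\|Z\|_2^2$. We differentiate \eqref{nudge} $k$ times and use \eqref{comp}, the symmetry of $D^2\eta\,Df$ and the second inequality in \eqref{moser}. We get
\begin{align*}
\cq_k'\leq{}&-\cd\big(Z;D^2\eta(V)Z,\px^kf(V),\px^kg(V)\big)+C_k(\|V_x\|_\infty+\|V_t\|_\infty)\|Z\|_2^2\\
&+\langle(D^2\eta(V)-\ct)Z,\px^kPW\rangle .
\end{align*}
Here $\|V_t\|_\infty\leq C(\|V_x\|_\infty+\|W\|_2)$. By the first inequality in \eqref{moser}, Lemma \ref{coercive}(b) applies with $r=C_k\|V\|_\infty\|Z\|_2$. Setting $\Theta=\|V\|_\infty^2+\|V_x\|_\infty$, we arrive at
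\begin{equation}\label{Ek}
\cq_k'+c\,\ce(Z)\leq C_k(\Theta+\|W\|_2)\|Z\|_2^2+\langle(D^2\eta(V)-\ct)Z,\px^kPW\rangle .
\end{equation}
We write $\px^kPW=\px^kPU-PZ$ and use \eqref{damp} and $\|\px^kPU\|_2\leq C_k\|U\|_2$. It follows that
\[
\cq_k'+c\,\cq_k\leq C_k(\|V\|_{H^2}+\|U\|_2)\,\cq_k+C_k\|U\|_2^2 .
\]
By Theorem \ref{decay}, $h(t_*)$ is as small as we wish. Summing over $k\leq2$, a continuity argument shows that $V$ is global, that $\|V(t)\|_{H^2}\leq Ch(t_*)$, and that $\|V(t)\|_{H^2}\to0$. The same inequality then gives $\|V(t)\|_{H^k}\to0$ for every $k$.

\medskip
\textbf{Step 2. Exponential decay of the remainder.}
For $t_*$ large, $W$ takes values in $\ck$ and $\|W\|_2\leq1$. For $\Phi=\eta,\nabla\eta,f$ we write $\Phi(U|V)=\Phi(U)-\Phi(V)-D\Phi(V)W$, which is $O(|W|^2)$. Let $\bar\sigma$ be the projection of $\sigma$ on the time axis. Testing the equation of $W$ with $\nabla\eta(V)$ and using the definition of $\sigma$, we obtain the relative entropy identity
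\begin{align*}
\frac d{dt}\int\eta(U|V)\,dx+\bar\sigma={}&\langle\nabla\eta(U)-\nabla\eta(V),\cl(g(U)-g(V))\rangle-\langle D^2\eta(V)W,PW\rangle\\
&+\langle\nabla\eta(U|V),\cl g(V)\rangle-\langle f(U|V),\px\nabla\eta(V)\rangle .
\end{align*}
Let $\mathcal H=\int\eta(U|V)\,dx-\frac12\langle W,\ct W\rangle\simeq\|W\|_2^2$. By \eqref{comp} with $Z_4=-PW$,
\begin{align*}
\mathcal H'+\bar\sigma\leq{}&-\cd\big(W;\nabla\eta(U)-\nabla\eta(V),f(U)-f(V),g(U)-g(V)\big)\\
&-\langle(\Sigma-\ct)W,PW\rangle+C\|V\|_{H^2}\|W\|_2^2 .
\end{align*}
In view of \eqref{taylor}, Lemma \ref{coercive}(a) applies with $r=C\|V\|_\infty\|W\|_2$. Using \eqref{damp} and taking $t_*$ large, we get $\mathcal H'+\bar\sigma\leq-c\,\mathcal H$. Therefore
\begin{equation}\label{exp}
\|W(t)\|_2+\sigma((t,\infty)\times\rr)\leq Ce^{-ct},\qquad t\geq t_*,
\end{equation}
where $c$ depends only on the system and on $\ck$.

\medskip
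\textbf{Step 3. Decay of the derivatives.}
We prove by induction on $k$ that, for large $T$,
\begin{equation}\label{Pk}
\|\px^kV(T)\|_2^2+\int_T^\infty\ce(\px^kV)\,dt\leq C_kT^{-k-1/2}.
\end{equation}
For $k=0$ this follows from Theorem \ref{decay} and \eqref{exp}. In the rest of this step constants may depend on $k$. By \eqref{Ek} and \eqref{exp},
\[
\cq_k'+c\,\ce(\px^kV)\leq C\Theta\cq_k+Ce^{-ct},\qquad\Theta(t)\to0 .
\]
Let $k\geq1$ and $Y_k=\cq_k+\cq_{k+1}$. The second inequality in \eqref{shift} gives, for large $t$,
\begin{align}
\cq_k'+c\,\cq_k&\leq C\ce(\px^{k-1}V)+Ce^{-ct},\label{a}\\
Y_k'+c\,\|\px^{k+1}V\|_2^2&\leq C\Theta_kY_k+Ce^{-ct},\label{b}
\end{align}
with $\Theta_k=\Theta$ for $k\geq2$. For $k=1$ we can take $\Theta_1=\|V\|_2\|V_x\|_2$, because $\|V\|_\infty^2\leq\Theta_1$ and
\[
\|V_x\|_\infty\|V_x\|_2^2\leq\|V_x\|_2^{5/2}\|V_{xx}\|_2^{1/2}\leq\Theta_1^{1/2}\|V_x\|_2\|V_{xx}\|_2 .
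\]

Assume \eqref{Pk} up to order $k-1$. From \eqref{a},
\[
\cq_k(t)\leq Ce^{-ct}+C\int_{t/2}^te^{-c(t-s)}\ce(\px^{k-1}V(s))\,ds,
\]
so that $\int_T^\infty\cq_k\leq CT^{-k+1/2}$. We repeat this with $k+1$ in place of $k$, using $\ce(\px^kV)\leq C\cq_k$, and find
\begin{equation}\label{avg}
\int_T^\infty Y_k\,dt\leq CT^{-k+1/2}.
\end{equation}
Next, $\int_T^{4T}\Theta_k\leq C$ by H\"older's inequality. For $k=1$ we use \eqref{Pk} at order $0$ and \eqref{avg}. For $k\geq2$ we use $\|V_x\|_\infty^2\leq\|V_x\|_2\|V_{xx}\|_2$, \eqref{Pk} at orders $0$ and $1$, and \eqref{avg} at order $2$. By \eqref{avg} there is $s\in[T,2T]$ with $Y_k(s)\leq CT^{-k-1/2}$. Gronwall's lemma, applied to \eqref{b} on $[s,4T]$, yields
\[
\sup_{[2T,4T]}Y_k+\int_{2T}^{4T}\|\px^{k+1}V\|_2^2\,dt\leq CT^{-k-1/2}.
\]
Summing over dyadic intervals we obtain \eqref{Pk}. This completes the proof of (i).

\medskip
\textbf{Step 4. The profile of the averaged solution.}
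We show that
\begin{equation}\label{L1}
\lim_{t\to\infty}\|v(t)-U_M(t)\|_1=0 .
\end{equation}
Duhamel's formula for \eqref{scalar} and Lemma \ref{low} give, for $t\in I_k$,
\begin{equation}\label{zx}
\|z_x(t)\|_1\leq C\omega_{N_k}(t-t_k)+C\int_{t_k}^t\omega_{N_k}(t-s)\,(X+\|F\|_1)(s)\,ds .
\end{equation}
By \eqref{summary} and the Cauchy--Schwarz inequality, $\|z_x(t_{k+1}-)\|_1\leq CN_k^2(1+|\log N_k|)^{1/2}$. Since $v(t_{k+1}+)=\phi_{N_{k+1}}\ast v(t_{k+1}-)$, the jumps of $z$ are summable:
\begin{equation}\label{jump}
\|z(t_{k+1}+)-z(t_{k+1}-)\|_1\leq CN_k^{-1}\|z_x(t_{k+1}-)\|_1+CN_k\leq CN_k^{1/2}.
\end{equation}
Estimates \eqref{zx} and \eqref{summary} also imply that, for $t\in I_k$ and $j\leq k$,
\begin{equation}\label{beta}
\int_{I_j\cap[0,t]}(t-s)^{-1/2}\|z_x(s)\|_1\,ds\leq C4^{j-k}.
\end{equation}
For $j\geq k-1$ this follows from $\int_\tau^t(t-s)^{-1/2}(s-\tau)^{-1/2}ds=\pi$. For $j\leq k-2$ it follows from $(t-s)^{-1/2}\leq CN_k^2$ and $\int_{I_j}\|z_x\|_1\leq CN_j^{-2}$.

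We now fix $i$, omit it from the notation and pass to the frame moving with speed $\lambda_i$. By \eqref{G}, equation \eqref{scalar} becomes
\[
z_t+a(z^2)_x-\nu z_{xx}=r_x+F,\qquad r=\mu\,(G\ast z_x-Az_x).
\]
On $I_k$ we have $\|r\|_1\leq\epsilon_k\|z_x\|_1$, where $\epsilon_k=C\int G(y)\min\{1,N_k|y|\}\,dy\to0$. Let $\zeta=\int_{-\infty}^xz$, which is bounded, and $\psi=ze^{-\gamma\zeta}$. On each $I_k$,
\[
\psi_t-\nu\psi_{xx}=(e^{-\gamma\zeta}r)_x+\tilde F,\qquad \tilde F=e^{-\gamma\zeta}\Big(F-\gamma z\int_{-\infty}^xF\Big).
\]
By \eqref{summary}, $\tilde F\in L^1((t_0,\infty)\times\rr)$. The map $z\mapsto\psi$ is Lipschitz on bounded subsets of $L^1(\rr)$, so the jumps of $\psi$ are summable by \eqref{jump}.

We write Duhamel's formula for $\psi$ from time $t_0$. By \eqref{beta}, the contribution of $r$ at a time $t\in I_k$ has $L^1$-norm at most $C\sum_{j\leq k}\epsilon_j4^{j-k}$, which tends to zero. To the initial value, the jumps and $\tilde F$ we apply dominated convergence and the fact that $\|\Gamma(t-s)\ast Z-\Gamma(t)\int Z\|_1\to0$ for fixed $s$ and $Z\in L^1(\rr)$. Hence $\|\psi(t)-m\Gamma(t)\|_1\to0$ for some constant $m$.

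We have $\int\psi\,dx=\int_0^{\int z}e^{-\gamma s}ds$, and $\int z\,dx\to M_i$ by \eqref{summary}. Thus $m=m_i$. Finally,
\[
z=\frac{\psi}{1-\gamma\int_{-\infty}^x\psi},
\]
and the denominator equals $e^{-\gamma\zeta}\geq c$. Comparing with \eqref{hopf} and returning to the original frame, we get $\|z_i(t)-w_i(t)\|_1\to0$. By \eqref{summary} this proves \eqref{L1}.

\medskip
\textbf{Step 5. Conclusion.}
Let $t\in I_k$ be large, $\kappa=\kappa_k$ and $N=N_k\simeq t^{-1/4}$. By (i), $\|v_x\|_2^2\leq\ce(U)\leq Ct^{-3/2}$. From \eqref{shift}, Nash's inequality and \eqref{L1},
\[
\|U-v\|_2\leq CN^{-1}\ce(U)^{1/2}\leq Ct^{-1/2},\qquad\|v-U_M\|_2\leq C\|v-U_M\|_1^{2/3}\|(v-U_M)_x\|_2^{1/3}=o(t^{-1/4}).
\]
So $\|V-U_M\|_2=o(t^{-1/4})$, and by \eqref{smooth} with $k=1$ also $\|V-U_M\|_\infty=o(t^{-1/2})$. Since $W$ is bounded, \eqref{exp} shows that $\|W\|_q$ decays exponentially for $2\leq q<\infty$. This proves \eqref{limit} for these exponents.

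Assume now that $x\varphi\in L^2(\rr)$ and let $Y=U-U_M$. By Lemma \ref{weight} and Theorem \ref{decay}, $\|xY\|_2\leq Ct^{3/4}$. We split
\[
Y=(2\delta_0-\kappa)\ast\kappa\ast Y+\tilde Y,\qquad\tilde Y=(\delta_0-\kappa)\ast(\delta_0-\kappa)\ast Y .
\]
The first term tends to zero in $L^1(\rr)$, because $\|\kappa\ast Y\|_1\leq\|v-U_M\|_1+CN^{-1}t^{-1/2}$. Since $|1-\hat\kappa(\xi)|\leq CN^{-2}\xi^2$, part (i) gives
\[
\|\tilde Y\|_2\leq CN^{-4}\|\px^4(V-U_M)\|_2+4\|W\|_2\leq Ct^{-5/4}.
\]
Also $\|x\tilde Y\|_2\leq C\|xY\|_2+CN^{-1}\|Y\|_2\leq Ct^{3/4}$. Carlson's inequality yields $\|\tilde Y\|_1\leq Ct^{-1/4}$. Thus \eqref{limit} holds for $q=1$, and by interpolation for $1<q<2$.
\end{proof}

It remains to prove Proposition \ref{main} and Lemma \ref{coercive}. The first proof uses only \eqref{basic} and the results of Section \ref{prelim}.

\begin{proof}[Proof of Proposition \ref{main}]
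We write $\ce=\ce(U(t))$ and measure the errors by
\[
e(t)=N^{-1}\ce+NX .
\]
Note that $\|v\|_q\leq\|U\|_q$ for $2\leq q\leq\infty$ and that $\|v_x\|_2\leq\ce^{1/2}$. We have $\|\phi\ast U\|_4^2\leq C\|U\|_2^{3/2}\ce^{1/4}$ and, because $U$ is bounded, $\|U-\phi\ast U\|_4^2\leq C\|U-\phi\ast U\|_2\leq C\ce^{1/2}$. As $\|U\|_2\leq C$, it follows that
\begin{equation}\label{cubic}
\|U\|_4^2\,\ce^{1/2}\leq C(N^{-1}\ce)^{1/2}(NX)^{1/2}+C\ce\leq Ce .
\end{equation}

\textbf{Step I. The averaged system.}
We expand
\[
f_i(U)=\lambda_iU_i+\sum_{j,k}a_{ijk}U_jU_k+f_i^{(3)}(U),\qquad g_i(U)=\sum_jb_{ij}U_j+g_i^{(2)}(U),
\]
where $a_{iii}=a_i$, $b_{ii}=\mu_i$, $|Df^{(3)}(U)|\leq C|U|^2$ and $|Dg^{(2)}(U)|\leq C|U|$. Then
\begin{equation}\label{veq}
\partial_tv_i+\lambda_i\px v_i+\sum_{j,k}a_{ijk}(v_jv_k)_x-\sum_jb_{ij}\cl v_j=F^0_i,
\end{equation}
with
\[
F^0_i=\sum_{j,k}a_{ijk}\big(v_jv_k-\kappa\ast(U_jU_k)\big)_x-\kappa'\ast f_i^{(3)}(U)+\kappa'\ast G'\ast g_i^{(2)}(U).
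\]
We claim that $\|F^0\|_1\leq Ce$. The function $\kappa\ast(U_jU_k)-v_jv_k$ equals
\[
\frac12\iint\kappa(y)\kappa(y')\big(U_j(x-y)-U_j(x-y')\big)\big(U_k(x-y)-U_k(x-y')\big)\,dydy' .
\]
By \eqref{shift} its $L^1$-norm is at most $CN^{-2}\ce$, and by Bernstein's inequality that of its derivative is at most $CN^{-1}\ce$. Bernstein's inequality, applied to $\kappa$ and $x\kappa$, also gives $\|\kappa'\|_1\leq CN$ and $\|x\kappa'\|_1\leq C$. Since $\kappa'$ and $G'$ have mean zero, convolution with them is an integral of differences. So \eqref{shift} and \eqref{G} give
\[
\|\kappa'\ast f^{(3)}(U)\|_1\leq C\|U\|_4^2\,\ce^{1/2},\qquad\|G'\ast g^{(2)}(U)\|_1\leq CX .
\]
The claim follows from \eqref{cubic}.

Consider the spaces of $L^1$ functions and of $L^2$ functions with spectrum in $[-2N,2N]$. The first is contained in the second, and the linear part of \eqref{veq} is a bounded operator on both. The other terms are bounded in the first space, and $v(0)$ belongs to it. By Duhamel's formula, $v$ is locally Lipschitz in time with values in $L^1(\rr)$. Its mass is constant, since $v_t$ is the derivative of an integrable function.

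\medskip
\textbf{Step II. Reduction to scalar equations.}
We set $z=v+d$, where
\[
d_i=\sum_{j\neq i}\frac{d_{ij}}{\lambda_i-\lambda_j},\qquad d_{ij}=a_{ijj}v_j^2-b_{ij}\,G\ast\px v_j .
\]
Then $z$ has spectrum in $[-2N,2N]$, $\|z\|_q\leq C\|v\|_q$, $\|z_x\|_2\leq C\ce^{1/2}$, and
\begin{equation}\label{d}
\|d\|_1\leq C\|U\|_2^2+CN\|v\|_1,\qquad\|\px^3d\|_1\leq CN^2X+CN\|\px^3v\|_1 .
\end{equation}
The terms $\px d_{ij}$, $j\neq i$, appear on the left-hand side of \eqref{veq}, and
\[
(\partial_t+\lambda_i\px)d_i=\sum_{j\neq i}\px d_{ij}+\sum_{j\neq i}\frac{(\partial_t+\lambda_j\px)d_{ij}}{\lambda_i-\lambda_j}.
\]
Therefore \eqref{scalar} holds with $F_i=F_i^1-\sum_{j\neq k}a_{ijk}(z_jz_k)_x$, where
\[
F^1_i=F^0_i+\sum_{j\neq i}\frac{(\partial_t+\lambda_j\px)d_{ij}}{\lambda_i-\lambda_j}-\mu_i\cl d_i+a_i(z_i^2-v_i^2)_x+\sum_{j\neq k}a_{ijk}(z_jz_k-v_jv_k)_x .
\]

We compute $(\partial_t+\lambda_j\px)d_{ij}$ from \eqref{veq}. Omitting indices, it is a combination of terms of the form
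\[
v\,(vv)_x,\qquad v\,\cl v,\qquad vF^0,\qquad G\ast(vv)_{xx},\qquad G'\ast F^0,\qquad G\ast G\ast\px^3v .
\]
By \eqref{cubic} and Bernstein's inequality, the first five have $L^1$-norm at most $Ce$. Similarly $\|\cl d\|_1\leq CNX+C\|\px^3v\|_1$. Finally, $z_jz_k-v_jv_k=d_jz_k+v_jd_k$, and the derivative of this expression has $L^1$-norm at most $C(\|v\|_4^2\,\ce^{1/2}+\ce+NX)\leq Ce$. Using \eqref{d} we conclude that, for small $N$,
\[
\|F^1\|_1\leq Ce+C\|\px^3v\|_1\leq Ce+C\|\px^3z\|_1 .
\]

The function $(\partial_t+\lambda_i\px-\mu_i\cl)z_i$ has spectrum in $[-2N,2N]$ and $L^1$-norm at most $CX+\|F^1\|_1$. We apply Lemma \ref{low} three times in Duhamel's formula. Since $\int_0^\infty\omega_N^3\,dt\leq CN$, we get
\[
\int_I\|\px^3z\|_1\leq CN\Big(\|z(s)\|_1+\int_I(X+\|F^1\|_1)\Big).
\]
For small $N$ the last term can be absorbed, and so $\int_I\|F^1\|_1\leq C\int_Ie+CN\|z(s)\|_1$.

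Write $\eps=\eps(s)$ and $h=h(s)$. Since $|I|=N^{-4}$, we have $\int_IX\leq N^{-2}\eps h$, and \eqref{basic} gives $\int_Ie\leq CN^{-1}\eps h$. Put $\cm_*=\|z(s)\|_1+\int_I\|F^1\|_1$. With \eqref{d} we obtain
\begin{equation}\label{F1}
N\int_I\|F^1\|_1\leq C\Delta,\qquad N\cm_*\leq\alpha+C\Delta\leq C\delta .
\end{equation}

\textbf{Step III. Interaction of different families.}
We multiply \eqref{scalar} by $\operatorname{sgn}z_i$ and get
\begin{equation}\label{kato}
\partial_t|z_i|+\px\big((\lambda_i+a_iz_i)|z_i|\big)\leq\mu_i\cl|z_i|+|F_i| .
\end{equation}
Hence $\|z(t)\|_1\leq\cm(t):=\|z(s)\|_1+\int_s^t\|F\|_1$, and $\|z(t)\|_\infty\leq CN\cm(t)$.

For $L\geq1$ we define
\[
\varpi_0(x)=(1+|x|/L)^{-2},\qquad\varpi=\sum_{m\geq0}(2A)^{-m}G^{\ast m}\ast\varpi_0,\qquad\Pi(x)=\int_x^\infty\varpi .
\]
Then $\varpi$ is integrable, $\varpi\geq\varpi_0$, $|\varpi'|\leq2\varpi/L$ and $G\ast\varpi\leq2A\varpi$. Thus $|\cl\Pi|=|G\ast\varpi'|\leq4A\varpi/L$. For $\lambda_j>\lambda_k$ we consider
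\[
\mathcal I(t)=\iint\Pi(x-y)\,|z_j(t,x)|\,|z_k(t,y)|\,dxdy .
\]
From \eqref{kato},
\[
\mathcal I'\leq-\Big(\lambda_j-\lambda_k-CN\cm-\frac{4A(\mu_j+\mu_k)}L\Big)\iint\varpi(x-y)|z_j(x)||z_k(y)|\,dxdy+2\|\varpi\|_1\,\cm\,\|F\|_1 .
\]
We fix $L$ large, depending only on the system. As long as $N\cm(t)$ stays below a fixed small constant, the factor in parentheses is at least $(\lambda_j-\lambda_k)/2$. Moreover $z_k=\check\chi\ast z_k$ and $|\check\chi|\leq C\varpi_0$, so the double integral is at least $c\|z_jz_k\|_1$. Integrating in time we obtain
\[
\int_s^t\|z_jz_k\|_1\leq C\cm(t)^2,\qquad j\neq k .
\]
By Bernstein's inequality,
\[
\int_s^t\|F\|_1\leq\int_I\|F^1\|_1+CN\cm(t)^2,\qquad\text{and so}\qquad\cm(t)\leq\cm_*+CN\cm(t)^2 .
\]
If $\delta$ is small, \eqref{F1} and the continuity of $\cm$ imply that $\cm\leq2\cm_*$ on the whole of $I$. As $(N\cm_*)^2\leq C\Delta$, we get $N\int_I\|F\|_1\leq C\Delta$ and $N\cm\leq\alpha+C\Delta$. Together with \eqref{d}, this proves \eqref{error} and the first inequality in \eqref{step}.

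\medskip
\textbf{Step IV. Decay of the $L^2$-norm.}
By \eqref{shift}, $\|U-v\|_2^2\leq CN^{-2}\ce$. Splitting the spectrum of $v$ at $|\xi|=BN^2$, with $B\geq1$, we find
\[
\|U\|_2^2\leq C(N^{-2}+B^{-2}N^{-4})\,\ce+CBN^2\|v\|_1^2 .
\]
We average over $I$ and use \eqref{basic}:
\[
h(s+N^{-4})^2\leq C(N^2+B^{-2})\,h(s)^2+CB(\alpha+\Delta)^2 .
\]
Choosing $B$ large and $\delta$ small gives the second inequality in \eqref{step}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coercive}]
By (H3), applied to $U-V$, and \eqref{taylor}, there are $\delta,c_1,C_1>0$ such that
\[
\Psi(U,V):=K(U-V)\cdot(f(U)-f(V))+C_1|g(U)-g(V)|^2\geq2c_1|U-V|^2
\]
whenever $U,V\in\ck$ and $\min\{|U|,|V|\}\leq\delta$. We have no sign when both states are large. We shall see that such pairs are rare if $N_*$ is small.

Let $W$ be as in (a), $\mathcal B=\{|W|>\delta\}$ and $\mathcal B'=\{|W|>\delta/2\}$. Since $|\mathcal B'|\leq4R_0^2/\delta^2$, we have $\int_{\mathcal B'}\phi_{N_*}(x-y)\,dy\leq CN_*$ for every $x$. Keeping only the pairs with $x\in\mathcal B$ and $y\notin\mathcal B'$, we see that
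\[
\mathcal S:=\iint\phi_{N_*}(x-y)|[W]|^2\,dxdy\geq\frac{\delta^2}4(1-CN_*)|\mathcal B| .
\]
On the other hand, $\Psi$ is bounded on $\ck\times\ck$ and $\iint_{\mathcal B\times\mathcal B}\phi_{N_*}(x-y)\,dxdy\leq CN_*|\mathcal B|$. Hence
\[
\iint\phi_{N_*}(x-y)\,\Psi(W(x),W(y))\,dxdy\geq2c_1\mathcal S-CN_*|\mathcal B|\geq c_1\mathcal S
\]
once $N_*$ is fixed small enough. By \eqref{form} this means that
\[
\langle f(W),K(1-P)W\rangle\geq c\,\ce(W)-C\ce(g(W)).
\]

Hypothesis (H2) and \eqref{form} give $-\langle\nabla\eta(W),\cl g(W)\rangle\geq c\,\ce(g(W))$. Moreover,
\begin{equation}\label{symbols}
\|\cl Z\|_2\leq C\ce(Z)^{1/2},\qquad\|\ct Z\|_2+\|\px\ct Z\|_2\leq C\beta\,\ce(Z)^{1/2}.
\end{equation}
Since $\px\ct=\beta K(1-P)$, we obtain
\[
\cd(W;\nabla\eta(W),f(W),g(W))\geq(c-C\beta)\,\ce(g(W))+c\beta\,\ce(W)-C\beta\,\ce(g(W))^{1/2}\ce(W)^{1/2}.
\]
We fix $\beta$ so small that the right-hand side is at least $c\beta\,\ce(W)/2$ and that $D^2\eta\geq2\|\ct\|_{L^2\to L^2}$ on $\ck$. This proves (a) for $r=0$. To get (b) for $r=0$, we apply (a) to $\epsilon W$ with $W\in L^2(\rr)\cap L^\infty(\rr)$, divide by $\epsilon^2$, let $\epsilon\to0$ and argue by density.

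In both cases each component $Z$ of the reference triple satisfies $\ce(Z)\leq C\ce(W)$. By \eqref{symbols} and the symmetry of $\cl$, a perturbation of size $r$ changes $\cd$ by at most $Cr\,\ce(W)^{1/2}+Cr^2$. Young's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} C.~J. Amick, J.~L. Bona, M.~E. Schonbek, Decay of solutions of some nonlinear wave equations, \emph{J. Differential Equations} 81 (1989), 1--49.

\bibitem{AOT} A. Azouani, E. Olson, E.~S. Titi, Continuous data assimilation using general interpolant observables, \emph{J. Nonlinear Sci.} 24 (2014), 277--304.

\bibitem{BB} S. Bianchini, A. Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, \emph{Ann. of Math.} 161 (2005), 223--342.

\bibitem{CIP} C.~M. Cazacu, L.~I. Ignat, A.~F. Pazoto, On the asymptotic behavior of a subcritical convection-diffusion equation with nonlocal diffusion, \emph{Nonlinearity} 30 (2017), 3126--3150.

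\bibitem{CCR} E. Chasseigne, M. Chaves, J.~D. Rossi, Asymptotic behavior for nonlocal diffusion equations, \emph{J. Math. Pures Appl.} 86 (2006), 271--291.

\bibitem{CE} J. Cheng, N. Eun, Long-time behavior towards generic Riemann solutions for radiative Euler equations, arXiv:2610.41106.

\bibitem{CCS} K.~N. Chueh, C.~C. Conley, J.~A. Smoller, Positively invariant regions for systems of nonlinear diffusion equations, \emph{Indiana Univ. Math. J.} 26 (1977), 373--392.

\bibitem{CET} P. Constantin, W. E, E.~S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem{CS} T. Crin-Barat, B. Said-Houari, On the decay estimates of a nonlocal convection-diffusion Hamer system, arXiv:2607.26668.

\bibitem{Daf} C.~M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.

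\bibitem{DiP} R.~J. DiPerna, Convergence of approximate solutions to conservation laws, \emph{Arch. Ration. Mech. Anal.} 82 (1983), 27--70.

\bibitem{Ham} K. Hamer, Nonlinear effects on the propagation of sound waves in a radiating gas, \emph{Quart. J. Mech. Appl. Math.} 24 (1971), 155--168.

\bibitem{HMP} F. Huang, P. Marcati, R. Pan, Convergence to the Barenblatt solution for the compressible Euler equations with damping and vacuum, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 1--24.

\bibitem{IP} L.~I. Ignat, A.~F. Pazoto, Large time behaviour for a nonlocal diffusion-convection equation related with gas dynamics, \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 3575--3589.

\bibitem{IK} T. Iguchi, S. Kawashima, On space-time decay properties of solutions to hyperbolic-elliptic coupled systems, \emph{Hiroshima Math. J.} 32 (2002), 229--308.

\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Ration. Mech. Anal.} 58 (1975), 181--205.

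\bibitem{KNN} S. Kawashima, Y. Nikkuni, S. Nishibata, Large-time behavior of solutions to hyperbolic-elliptic coupled systems, \emph{Arch. Ration. Mech. Anal.} 170 (2003), 297--329.

\bibitem{Lau} Ph. Lauren\c cot, Asymptotic self-similarity for a simplified model for radiating gases, \emph{Asymptot. Anal.} 42 (2005), 251--262.

\bibitem{LL} J. Li, Z. Liu, Stability and optimal decay of viscous contact waves under large perturbations, arXiv:2611.11528.

\bibitem{Liu} T.-P. Liu, Nonlinear stability of shock waves for viscous conservation laws, \emph{Mem. Amer. Math. Soc.} 56 (1985), no.~328.

\bibitem{Maj} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{Sch} M.~E. Schonbek, $L^2$ decay for weak solutions of the Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 88 (1985), 209--222.

\bibitem{SK} Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, \emph{Hokkaido Math. J.} 14 (1985), 249--275.

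\bibitem{Tar} L. Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol.~IV}, Pitman, 1979, 136--212.

\bibitem{VK} W.~G. Vincenti, C.~H. Kruger, \emph{Introduction to Physical Gas Dynamics}, Wiley, 1965.

\end{thebibliography}

\end{document}
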